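\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Weinstock inequality without mean convexity]{Weinstock inequality in hyperbolic space\\ without mean convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically as $n\to\infty$ and for every boundary area, the optimal lower bound on the mean curvature under which the Weinstock inequality holds for all smooth bounded domains in $\bH^n$. The best bound independent of the area is $-(1+o(1))n^{3/2}/\sqrt2$. For star-shaped domains, in every dimension $n\geq3$, we replace mean convexity by $H\geq-(n-2)H^*$, where $H^*$ is the mean curvature of the geodesic sphere with the same area.
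\end{abstract}

\maketitle

\section{Introduction}

A basic problem of spectral geometry is to find the classes of domains in which the ball optimizes a given eigenvalue. We study it for the first non-zero Steklov eigenvalue with prescribed boundary area; see \cite{GP17,CGGS24} for background.

For a bounded connected Lipschitz domain $\Omega$ with outward unit normal $\nu$, the Steklov problem asks for harmonic functions with $\partial_\nu u=\sigma u$ on $\Sigma=\partial\Omega$. Its first non-zero eigenvalue is
\begin{equation}\label{ray}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2}{\int_\Sigma u^2}:\ u\in H^1(\Omega)\setminus\{0\},\ \int_\Sigma u=0\right\}.
\end{equation}

Weinstock \cite{Wei54} proved that the disk maximizes $\sigma_1$ among simply connected planar domains of given perimeter. In $\mathbb R^n$, $n\geq3$, the analogous statement is false even for contractible domains \cite{FS19}. It was proved for convex domains by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21}, and for star-shaped mean convex domains by Kwong and Wei \cite{KW23}.

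For $\Omega\subset\bH^n$, let $\Omega^*$ be a geodesic ball with $|\partial\Omega^*|=|\partial\Omega|$, and let $R$ be its radius. We say that $\Omega$ \emph{satisfies the Weinstock inequality} if
\[
\sigma_1(\Omega)\leq\sigma_1(\Omega^*),\quad\text{with equality only if $\Omega$ is a geodesic ball.}
\]
Gu, Li and Wan obtained the following result, which answers the hyperbolic case of \cite[Open Question 4.27]{CGGS24} for $n\ge4$.

\begin{thm}[\cite{GLW}]\label{thm-glw}
For $n\geq4$, smooth bounded star-shaped mean convex domains in $\bH^n$ satisfy the Weinstock inequality.
\end{thm}

The case $n=3$ was settled by the same authors \cite{GLW2} and by Sun, Wang and Wang \cite{SWW}. Gao, Wei and Zhou \cite{GWZ} extended the result to smooth outward minimizing domains. In all these results the mean curvature $H$ (the sum of the principal curvatures) is non-negative, as the inverse mean curvature flow requires. This leads to the question of how negative $H$ may be, and whether a global assumption on $\Omega$ is needed at all. Our main theorem gives a sharp answer in high dimensions.

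\begin{thm}\label{main}
For each $\ep\in(0,1)$ there is $n_0(\ep)$ such that the following holds for all $n\geq n_0$ and all $R>0$. Put
\[
\Lambda_0=\frac{n^{3/2}}{\tanh R\,\sqrt{1+\tanh^2R}},
\]
and consider smooth bounded domains in $\bH^n$ whose boundary has the area of a geodesic sphere of radius $R$.
\begin{enumerate}[\rm(i)]
\item Every such domain with $H\geq-(1-\ep)\Lambda_0$ satisfies the Weinstock inequality.
\item There is such a domain with $H\geq-(1+\ep)\Lambda_0$ and $\sigma_1(\Omega)>\sigma_1(\Omega^*)$.
\end{enumerate}
\end{thm}

Part (i) assumes nothing about star-shapedness, minimizing properties or topology. Since $\Lambda_0$ decreases to $n^{3/2}/\sqrt2$ as $R\to\infty$, we get

\begin{cor}
If $c<1/\sqrt2$ and $n\geq n_0(c)$, every smooth bounded domain in $\bH^n$ with $H\geq-cn^{3/2}$ satisfies the Weinstock inequality. This is false for every $c>1/\sqrt2$.
\end{cor}

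For star-shaped domains we improve Theorem \ref{thm-glw} in every dimension. Let $H^*=(n-1)\coth R$ be the mean curvature of $\partial\Omega^*$.

\begin{thm}\label{star}
A smooth bounded star-shaped domain in $\bH^n$ satisfies the Weinstock inequality in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $n\geq3$ and $H\geq-(n-2)H^*$; in particular, if $H\geq-(n-1)(n-2)$;
\item $H\geq-\vartheta^{2n}$, where $0<\vartheta<2\cosh R$ and $n\geq n_0(R,\vartheta)$.
\end{enumerate}
\end{thm}

Call $\Omega$ \emph{$\Lambda$-outward minimizing} if $P(\Omega)\leq P(A)+\Lambda|A\setminus\Omega|$ for all bounded sets $A\supset\Omega$ of finite perimeter $P(A)$. Theorem \ref{star}(i) is a special case of the next statement, which also contains the hyperbolic theorem of \cite{GWZ}, where $\Lambda=0$.

\begin{thm}\label{outward}
For $n\geq3$, every bounded Lipschitz domain in $\bH^n$ which is $(n-2)H^*$-outward minimizing satisfies the Weinstock inequality.
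\end{thm}

\begin{rmk}
We do not compute $n_0$, and we do not determine the exact threshold in any fixed dimension. The bounds in Theorem \ref{star} are not claimed to be optimal. For the optimality of Theorem \ref{outward}, see Remark \ref{rmk-sharp}.
\end{rmk}

Our proofs use no flow. We start from the Weinberger type test functions of \cite{BS14} and the divergence argument for weighted perimeters found in \cite{BDR12,CR,GLW}. A Lagrange multiplier for the area shows that only the part of $\Sigma$ inside a certain central ball can violate the inequality. For Theorem \ref{main}(i) we neutralize that part by a test map of constant length, in the spirit of Hersch \cite{Her70}. We recover the cost by a perturbation which is estimated with the formulas of Reilly \cite{Rei77} and Heintze--Karcher \cite{HK78}. The counterexample combines spherical shells \cite{GP17,FS19} with the idea of producing a boundary weight by oscillation \cite{BN,FL,KL}. The new point there is to do so at a small cost in mean curvature.

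Section \ref{sec-2} collects preliminaries, and Section \ref{sec-3} contains the one-variable estimates. The positive results are proved in Section \ref{sec-4}, and Theorem \ref{main}(ii) in Section \ref{sec-5}.

\section{Preliminaries}\label{sec-2}

Throughout, $n\geq3$, and volume and area elements are omitted.

\subsection{Geodesic balls}
Let $(r,\theta)\in[0,\infty)\times\mathbb S^{n-1}$ be polar coordinates about a point $O$, and let $B(r)$, $S(r)$ be the balls and spheres centered at $O$. Set
\[
\Theta=\sinh^{n-1}r,\quad h=(n-1)\coth r,\quad \ell=-h'=\frac{n-1}{\sinh^2r},\quad g=\frac{|B(r)|}{|S(r)|}.
\]
Then $g'=1-hg$ and $g''+hg'=\ell g$. So the $\mathbb R^n$-valued map $F=g\theta$ is harmonic, and
\[
E:=|\nabla F|^2=(g')^2+\ell g^2=\divg(gg'\partial_r).
\]
We recall from \cite{BS14} and \cite[Section 3]{GLW} that $g$ is concave, that $0<g'\leq g'(0)=1/n$, and that
\[
\sigma_1(B(r))=\sigma(r):=g'(r)/g(r).
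\]

\subsection{Center of mass}
Let $\phi\geq0$ be continuous, non-decreasing and not identically zero on $[0,\infty)$. The function $O\mapsto\int_\Sigma\int_0^{d(O,x)}\phi(t)\,dt$ is proper, and it is $C^1$ because the area measure has no atoms. At a minimum point $O$,
\[
\int_\Sigma\phi(r)\theta=0.
\]
We call such a point a \emph{center for $\phi$}.

\subsection{Star-shaped domains}
Star-shaped means that $\Sigma$ is a smooth radial graph about some point $O'$. The following is a variant of the familiar foliation of the exterior by dilates.

\begin{lem}\label{lem-X}
Let $\Omega$ be star-shaped with $H\geq-\Lambda$, where $\Lambda\geq0$. There is a smooth vector field $X$ on $\bH^n\setminus\Omega$ with
\begin{equation}\label{X}
|X|\leq1,\qquad X=\nu\ \text{ on }\Sigma,\qquad\divg X\geq-\Lambda.
\end{equation}
Any domain with such a field is $\Lambda$-outward minimizing.
\end{lem}

\begin{proof}
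In the Poincar\'e ball centered at $O'$ we have $H=\frac{1-|x|^2}{2}H_0+(n-1)x\cdot\nu_0$, where $H_0$ and $\nu_0$ are Euclidean and $x\cdot\nu_0>0$. The dilates $s\Sigma$, $s\geq1$, foliate $\bH^n\setminus\Omega$. The mean curvature of $s\Sigma$ at a point $sx$ of the unit ball is
\[
kH(x)+(n-1)(s-k)\,x\cdot\nu_0\geq-\Lambda,\qquad k=\frac{1-s^2|x|^2}{s(1-|x|^2)}\in(0,1].
\]
Take $X$ to be the unit normal of the foliation. For the last assertion, note that $P(A)-P(\Omega)\geq\int_{A\setminus\Omega}\divg X$.
\end{proof}

\section{The volume-area ratio function $g(r)$}\label{sec-3}

\subsection{Analytic properties of $g(r)$}
Write
\[
p=g',\qquad\psi=p-\ell g^2=p^2-gg''=-g^2\sigma'.
\]
By concavity $\psi\geq p^2>0$, so $\sigma$ is strictly decreasing.

\begin{prop}\label{prop-g}
We have
\begin{equation}\label{psi}
\psi\leq\frac1{n^2},\qquad\psi\leq\frac{p(2-(n+1)p)}{n-1},\qquad g'\leq\frac g{\sinh r}.
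\end{equation}
Moreover $E\geq n(g')^2$, and $E$ is decreasing.
\end{prop}

\begin{proof}
From $gp'=p^2-\psi$ and $(n-1)g(\ell g^2)'=2(np-1)\ell g^2$ we get
\[
(n-1)g\psi'=p(2-(n+1)p)-(n+1-2np)\psi.
\]
Hence $y_1=\psi-n^{-2}$ and $y_2=(n-1)\psi-p(2-(n+1)p)$ satisfy
\begin{align*}
(n-1)gy_1'&=-(n+1-2np)y_1-(n+1)(p-\tfrac1n)^2,\\
gy_2'&=-y_2-2p\big(\psi-p^2+p(1-np)\big).
\end{align*}
Both functions vanish at $0$ and decrease wherever they are positive, so both are non-positive. Using $y_2\leq0$ and $1\geq np$, we find
\[
\ell g^2=p-\psi\geq\frac{p(n-3+(n+1)p)}{n-1}\geq(n-1)p^2 .
\]
This gives the third inequality and $E\geq np^2$. It also shows that $g/\sinh r$ decreases, and therefore so does $E$.
\end{proof}

\begin{prop}\label{prop-asy}
With $t=\tanh r$, we have uniformly in $r>0$, as $n\to\infty$,
\[
g=\frac tn\big(1+O(\tfrac1n)\big),\qquad g'=\frac{1-t^2}n\big(1+O(\tfrac1n)\big),\qquad\psi=\frac{1-t^4}{n^2}\big(1+O(\tfrac1n)\big).
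\]
\end{prop}

\begin{proof}
Substituting $\sinh s=\xi\sinh r$ in $\int_0^r\Theta(s)\,ds$ gives $g=tq(t)$, where
\[
q(t)=\int_0^1\xi^{n-1}\big(1-t^2(1-\xi^2)\big)^{-1/2}d\xi .
\]
The bracket is at least $\xi^2$, so $\|nq-1\|_{C^2[0,1]}\leq Cn\int_0^1\xi^{n-6}(1-\xi)\,d\xi=O(1/n)$. Now differentiate twice, using $dt/dr=1-t^2$.
\end{proof}

\subsection{The auxiliary function $w$}
Given $R$, define
\[
\sigma_*=\sigma(R),\qquad\beta=\psi(R)/H^*,\qquad w=\sigma_*g^2-\beta,\qquad w_\pm=\max(\pm w,0).
\]
With $p_*=g'(R)$ we have $g(R)=(1-p_*)/H^*$, and \eqref{psi} yields
\begin{equation}\label{ga}
\frac\beta{\sigma_*}\leq\frac{(2-(n+1)p_*)(1-p_*)}{(n-1)(H^*)^2}<g(R)^2 .
\end{equation}
So $w$ has a unique zero $a\in(0,R)$, and $g(a)^2=\beta/\sigma_*$. Put $\tau=\tanh R$. By Proposition \ref{prop-asy}, up to factors $1+O(1/n)$ which are uniform in $R$,
\begin{equation}\label{asy}
\sigma_*\sim\frac{1-\tau^2}{\tau},\qquad\beta\sim\frac{\tau(1-\tau^4)}{n^3},\qquad a\sim\tau\sqrt{\frac{1+\tau^2}n},\qquad\Lambda_0\sim\frac na .
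\end{equation}

\begin{lem}\label{lem-D}
The function $D=\divg(w_+\partial_r)-E$ has the sign of $r-R$. It equals $-E$ for $r<a$, and $|D|\geq\beta|h-H^*|$ for $r>a$.
\end{lem}

\begin{proof}
For $r>a$ we have $D=\sigma_*g(1+g')-\beta h-E$, which vanishes at $R$. Each of the three terms is increasing, the first because $(g(1+g'))'=2(g')^2+\ell g^2$.
\end{proof}

\begin{lem}\label{lem-w}
On $(0,a)$ we have $w'+\Lambda w_-<E$ for $\Lambda=(n-2)H^*$. If $n\geq4$, the same holds for the larger number $\Lambda=(n-2)/(n^2\beta)$.
\end{lem}

\begin{proof}
Since $w'=2\sigma_*gg'<2(g')^2\leq2E/n$, it suffices to show $H^*w_-\leq E/n$, and $w_-\leq n\beta E$ when $n\geq4$. The second bound implies the first, as $\beta H^*\leq n^{-2}$.

For $s>0$ we have $1=(g'+hg)^2\leq(1+\frac1s)(g')^2+(1+s)h^2g^2$, and $h^2=(n-1)^2+(n-1)\ell$. Multiplying by $\beta$, we see that
\begin{equation}\label{cs}
w_-\leq\beta\Big((1+\tfrac1s)(g')^2+(1+s)(n-1)\ell g^2\Big)\quad\text{if}\quad(1+s)(n-1)^2g(a)^2\leq1 .
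\end{equation}
If $g(a)^2\leq\frac1{n(n-1)}$, the choice $s=\frac1{n-1}$ gives $w_-\leq n\beta E$. This covers all $n\geq4$, because $g(a)^2\leq2/(n-1)^3$ by \eqref{ga}.

It remains to treat $n=3$ with $g(a)^2>1/6$. Then \eqref{ga} gives $\frac23<4g(a)^2\leq(1-2p_*)(1-p_*)$. Hence $p_*<\frac18$ and $\psi(R)\leq p_*(1-2p_*)\leq\frac3{32}$. Take $1+s=1/(4g(a)^2)<\frac32$, so that $1+\frac1s\leq1/(p_*(3-2p_*))$. Now \eqref{cs} gives $H^*w_-\leq\frac13(g')^2+\frac9{32}\ell g^2\leq E/3$.
\end{proof}

\section{Weinstock inequality in hyperbolic space}\label{sec-4}

From now on $|\Sigma|=|S(R)|$, and we put
\[
\phi=\max\{g,g(a)\},\qquad V=|B(a)| .
\]

\subsection{An identity from the divergence theorem}

\begin{prop}
For any bounded Lipschitz domain and any choice of $O$,
\begin{equation}\label{key}
\cR:=\sigma_*\int_\Sigma\phi^2-\int_\Omega E=\int_\Sigma w_+\big(1-\la\partial_r,\nu\ra\big)+\int_{\Omega\triangle B(R)}|D| .
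\end{equation}
In particular $\cR\geq0$, with equality only if $\Omega=B(R)$.
\end{prop}

\begin{proof}
We have $\sigma_*\phi^2=w_++\beta$ and $\int_\Sigma w_+\la\partial_r,\nu\ra-\int_\Omega E=\int_\Omega D$. Also
$\int_{B(R)}D=(w-gg')(R)\,|S(R)|=-\beta|\Sigma|$.
Subtract these identities and apply Lemma \ref{lem-D}.
\end{proof}

\begin{cor}\label{cor-Q}
If $\sigma_1(\Omega)\geq\sigma_*$ and $O$ is a center for $\phi$, then
\[
0\leq Q:=\int_\Omega|\nabla(\phi\theta)|^2-\sigma_*\int_\Sigma\phi^2\leq V-\cR .
\]
Moreover, for every $\Psi\in H^1(\Omega;\mathbb R^n)$,
\begin{equation}\label{test}
0\leq\int_\Omega|\nabla(\phi\theta-\Psi)|^2-\sigma_*\int_\Sigma\phi^2+2\sigma_*\int_\Sigma\la\phi\theta,\Psi\ra .
\end{equation}
\end{cor}

\begin{proof}
Since $n\geq3$, we have $\phi\theta\in H^1$. Let $\bar\Psi$ be the mean of $\Psi$ on $\Sigma$. Applying \eqref{ray} to the components of $\phi\theta-\Psi+\bar\Psi$ and discarding $\int_\Sigma|\Psi-\bar\Psi|^2$ gives \eqref{test}, and in particular $Q\geq0$. Outside $B(a)$ we have $|\nabla(\phi\theta)|^2=E$. Inside, $|\nabla(\phi\theta)|^2=\ell g(a)^2\leq a^2/(nr^2)$, whose mean over $B(a)$ is at most its Euclidean mean $1/(n-2)$.
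\end{proof}

\subsection{Proof of Theorems \ref{outward} and \ref{star}(i)}
By Lemma \ref{lem-X}, it suffices to prove Theorem \ref{outward}. Let $O$ be a center for $g$, and $\Lambda=(n-2)H^*$. Comparing $\Omega$ with $\Omega\cup B(s)$ gives, for almost every $s$,
\[
|\Sigma\cap B(s)|\leq|S(s)\setminus\Omega|+\Lambda|B(s)\setminus\Omega| .
\]
Multiply by $w'(s)$ and integrate over $(0,a)$ to obtain $\int_\Sigma w_-\leq\int_{B(a)\setminus\Omega}(w'+\Lambda w_-)$. Since $\sigma_*g^2=\sigma_*\phi^2-w_-$, it follows from \eqref{ray} and \eqref{key} that
\[
(\sigma_*-\sigma_1(\Omega))\int_\Sigma g^2\geq\cR-\int_\Sigma w_-
\geq\int_{B(a)\setminus\Omega}(E-w'-\Lambda w_-)+\int_{(\Omega\triangle B(R))\setminus B(a)}|D| .
\]
By Lemmas \ref{lem-D} and \ref{lem-w}, the right side is positive unless $\Omega=B(R)$. \qed

\subsection{Proof of Theorem \ref{main}(i)}
Here $c,C>0$ depend only on $\ep$, and $n$ is large depending only on $\ep$. Fix $L>1$ with $\frac{L(1+\ep)}{L+1+\ep}\geq1+\frac\ep2$, and set
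\[
\rho=(1+\ep)a,\qquad s=La,\qquad\rho_1=(2L+3)a,\qquad\kappa=n^3/a .
\]
By \eqref{asy} we have $\rho_1<R$ and $H\geq-h(\rho)\geq-\kappa$. Also $na^2\leq3$ and $\sigma_*a=O(n^{-1/2})$. Hence for $r\leq\rho_1$,
\begin{equation}\label{small}
r^{n-1}\leq\Theta\leq Cr^{n-1},\qquad g'(g'-\sigma_*g)\geq\frac1{2n^2},\qquad|D|\geq E-2\sigma_*g\geq\frac1{2n}.
\end{equation}

Suppose that $\sigma_1(\Omega)\geq\sigma_*$, and let $O$ be a center for $\phi$. If $\Sigma$ does not meet $B(a)$, then $\phi=g$ on $\Sigma$. Testing \eqref{ray} with $F$ then gives $\cR\leq0$, so $\Omega=B(R)$. We therefore assume that there is a point $q\in\Sigma\cap B(a)$ and derive a contradiction.

\medskip
\emph{Step 1. A thin collar of $\Sigma$ has much larger volume than $B(a)$.}
By Corollary \ref{cor-Q} and \eqref{small}, $|B(\rho_1)\setminus\Omega|\leq2nV$. So the ball $B_q(s)$ of radius $s$ about $q$ satisfies $|\Omega\cap B_q(s)|\geq\frac12L^nV$.

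Let $d$ be the distance to $\Sigma$ in $\Omega$. Along an inward normal geodesic, before its cut distance $c(y)$, we have $(\Delta d)'\leq n-1-(\Delta d)^2/(n-1)$. Initially $\Delta d=-H\leq h(\rho)$. Thus
\begin{equation}\label{lap}
\Delta d\leq h(\rho+d)\leq\kappa,
\end{equation}
and, as usual, this holds on all of $\Omega$ in the sense of distributions. The Jacobian $j(y,t)$ of $\exp_y(-t\nu)$ therefore satisfies
\[
j(y,t)\leq\frac{\Theta(\rho+s)}{\Theta(\rho)}\,j\Big(y,\frac t{\kappa s}\Big),\qquad0<t<\min\{c(y),s\}.
\]
Every point of $\Omega\cap B_q(s)$ has $d\leq s$ and has a nearest boundary point in $B_q(2s)$. Integrate over $y\in\Sigma\cap B_q(2s)$ and over $t$. For $T=\{d<1/\kappa\}\cap\Omega\cap B((2L+2)a)$ we obtain
\[
\tfrac12L^nV\leq\kappa s\,\frac{\Theta(\rho+s)}{\Theta(\rho)}|T|\leq Cn^3\Big(\frac L{1+\ep/2}\Big)^n|T| .
\]
Since $|B((1+\frac\ep4)a)|\leq C(1+\frac\ep4)^nV$, it follows that
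\begin{equation}\label{tube}
|T\setminus B((1+\tfrac\ep4)a)|\geq cn^{-3}(1+\tfrac\ep2)^nV .
\end{equation}

\emph{Step 2. A boundary layer function.}
Let $\Delta u=\kappa^2u$ in $\Omega$ and $u=1$ on $\Sigma$. By \eqref{lap}, $e^{-2\kappa d}$ is a subsolution. Hence $e^{-2\kappa d}\leq u\leq1$ and $0\leq u_\nu\leq2\kappa$. We also have
\begin{equation}\label{grad}
|\nabla u|\leq2\kappa u\quad\text{in }\Omega .
\end{equation}
Indeed, $f=\log u$ satisfies $\Delta f=\kappa^2-|\nabla f|^2$. At an interior maximum of $|\nabla f|$, Bochner's formula gives $(\kappa^2-|\nabla f|^2)^2\leq n(n-1)|\nabla f|^2$. This is impossible if $|\nabla f|>2\kappa$.

Choose a smooth radial function $0\leq\zeta\leq1$, supported in $\{a<r<\rho_1\}$ and equal to $1$ on $\{(1+\frac\ep4)a\leq r\leq(2L+2)a\}$, with $|\nabla\zeta|\leq C/a$. Put
\[
\eta=\zeta^{n^2},\qquad J=\int_\Omega\eta u,\qquad I=\int_\Sigma\eta u_\nu .
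\]
By \eqref{tube},
\begin{equation}\label{J}
J\geq cn^{-3}(1+\tfrac\ep2)^nV\geq2^{-n^2}|B(\rho_1)| .
\end{equation}
Considering $\zeta\geq\frac12$ and $\zeta<\frac12$ separately, we find $|\nabla\eta|\leq\frac{C\kappa}n(\eta+2^{-n^2})$. Thus $|\nabla\eta|\leq\kappa$ and $\int_\Omega|\nabla\eta|u\leq C\kappa J/n$. Together with \eqref{grad}, this gives
\[
I=\kappa^2J+\int_\Omega\la\nabla\eta,\nabla u\ra=\big(1+O(\tfrac1n)\big)\kappa^2J,\qquad
\int_\Omega(|\nabla\eta|^2+\kappa^2\eta^2)|\nabla u|^2\leq C\kappa^4J .
\]
As $\kappa^2\geq n-1$, Bochner's formula gives $\frac12\Delta|\nabla u|^2\geq|\nabla^2u|^2$. On $\Sigma$ we have
$\frac12\partial_\nu|\nabla u|^2=u_\nu(\kappa^2-Hu_\nu)\leq3\kappa^2u_\nu$.
Multiplying by $\eta^2$, integrating by parts and using Young's inequality, we get
\[
\int_\Omega\eta^2|\nabla^2u|^2\leq6\kappa^2I+4\int_\Omega|\nabla\eta|^2|\nabla u|^2\leq C\kappa^4J .
\]

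\emph{Step 3. Perturbing the test map.}
Let $\Psi_i=\eta\la\nabla F_i,\nabla u\ra$. We have $|\nabla F_i|\leq1$. On the support of $\eta$, differentiating $g\theta_i$ in polar coordinates and using $|g''|\leq hg'\leq\coth r$ gives $|\nabla^2F_i|\leq Cn/a\leq\kappa$. By Step 2,
\[
\int_\Omega|\nabla\Psi|^2\leq Cn\kappa^4J .
\]
On the support of $\eta$ the map $\phi\theta=F$ is harmonic, and $\Psi=\eta u_\nu\partial_\nu F$ on $\Sigma$. Also $|\partial_\nu F|\geq g'$ by \eqref{psi}. Hence, by \eqref{small},
\[
\int_\Omega\la\nabla(\phi\theta),\nabla\Psi\ra-\sigma_*\int_\Sigma\la\phi\theta,\Psi\ra
=\int_\Sigma\eta u_\nu\big(|\partial_\nu F|^2-\sigma_*gg'\la\partial_r,\nu\ra\big)\geq\frac I{2n^2}.
\]
Applying \eqref{test} to $t\Psi$ gives $0\leq Q-tI/n^2+Ct^2n\kappa^4J$ for all $t>0$. Optimizing in $t$, we obtain $cn^{-5}J\leq Q\leq V$. This contradicts \eqref{J} for large $n$. \qed

\subsection{Proof of Theorem \ref{star}(ii)}
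We may assume $\vartheta>1$. Write $A\lesssim B$ for $A\leq Cn^CB$ with $C=C(R,\vartheta)$. Let $K=\bH^n\setminus\Omega$, and let $\bar r$ be the distance from the star center $O'$. Fix $\delta\in(0,R/20)$ and $\vartheta_1>\vartheta$ such that
\[
M(\bar r):=\frac{\sinh(\bar r+R-5\delta)}{\sinh\bar r}\geq\vartheta_1\qquad\text{for }0<\bar r\leq R+6\delta .
\]
Suppose that $\sigma_1(\Omega)\geq\sigma_*$, and let $O$ be a center for $\phi$. We must show that $\cR=0$.

Put $N_k=\{|r-R+5\delta|<k\delta\}$. For large $n$ we have $a<\delta$ and $w\gtrsim1$ on $N_3$. By Lemma \ref{lem-D}, $|D|\gtrsim1$ where $|r-R|\geq\delta$. If $\zeta$ is a cutoff supported in $N_3$ and equal to $1$ on $N_2$, then $\int_\Sigma\zeta=\int_\Sigma\zeta(1-\la\partial_r,\nu\ra)-\int_K\divg(\zeta\partial_r)$. So \eqref{key} and Corollary \ref{cor-Q} give
\begin{equation}\label{close}
|K\cap B(R-\delta)|+|\Omega\setminus B(R+\delta)|+|\Sigma\cap N_2|\lesssim\cR\leq V\leq(C/n)^{n/2}|B(\delta)| .
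\end{equation}

We claim that $d(O,O')\leq R+5\delta$. Otherwise take the ball of radius $\delta$ centered on the segment $OO'$ at $r=R-2\delta$. By \eqref{close}, at least half of it lies in $\Omega$. Moving its points a distance $5\delta$ towards $O'$ is a $1$-Lipschitz injection with Jacobian at least $(\sinh\delta/\sinh6\delta)^{n-1}$. It sends that half into $\Omega\setminus B(R+\delta)$, contradicting \eqref{close}.

Let $\Xi$ move each point a distance $R-5\delta$ away from $O'$. This map is injective, $\Xi(K)\subset K$, and $\Xi(B(a)\setminus\{O'\})\subset N_1$. Its differential has norm $M$ and determinant $M^{n-1}$, with $M\geq\vartheta_1$ on $B(a)$. Let $\chi_0(x)$ be the mean of $1_K$ over the ball of radius $\vartheta^{-n}$ about $x$. The standard estimates for averages of $BV$ functions give
\[
|\nabla\chi_0|\leq2n\vartheta^n,\qquad\int_{N_1}|\nabla\chi_0|\leq2|\Sigma\cap N_2|,\qquad\int_{N_1}|\chi_0-1_K|\leq\vartheta^{-n}|\Sigma\cap N_2| .
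\]
By \eqref{close} and a change of variables, $\chi=\chi_0\circ\Xi$ satisfies
\begin{equation}\label{chi}
\int_{B(a)}\big(\chi+|\nabla\chi|+|\nabla\chi|^2\big)+\vartheta^{2n}\int_{K\cap B(a)}(1-\chi)\lesssim(\vartheta/\vartheta_1)^n\cR .
\end{equation}

Let $f=\phi-g$, which is supported in $B(a)$ and satisfies $f,|\nabla f|\leq1$. Apply \eqref{test} with $\Psi=(1-\chi)f\theta$, so that $\phi\theta-\Psi=F+\chi f\theta$. Since $E,\phi\leq1$, we obtain
\[
\cR\leq\int_{B(a)}\big(2|\nabla(\chi f\theta)|+|\nabla(\chi f\theta)|^2\big)+2\sigma_*\int_\Sigma(1-\chi)f .
\]
In the first integral use $|\nabla\theta|\leq\sqrt n/r$ and Hardy's inequality $\|v/r\|_{L^k}\leq\frac k{n-k}\|\nabla v\|_{L^k}$, with $v=\chi f$ and $k=1,2$. In the second use $\int_\Sigma v\leq\int_K(|\nabla v|+\vartheta^{2n}v)$ with $v=(1-\chi)f$, which follows from \eqref{X}. Then \eqref{chi} gives $\cR\lesssim(\vartheta/\vartheta_1)^n\cR$. Hence $\cR=0$ for large $n$. \qed

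\section{Sharpness of the mean curvature bound}\label{sec-5}

\subsection{Spherical shells with a weight}

\begin{lem}\label{lem-shell}
Let $\delta_0\in(0,1)$, and let $n$ be large depending only on $\delta_0$. Suppose that
\[
0<\rho\leq a,\qquad0<m\leq\tilde m\leq\frac1{\delta_0\sigma_*\rho},\qquad\frac{\rho^2}{a^2}\cdot\frac{1+\sigma_*\tilde m\rho}{\sigma_*m\rho}\leq1-\delta_0 .
\]
Define $R'$ by $|S(R')|+m|S(\rho)|=|S(R)|$, and let $\cA=\{\rho<r<R'\}$. Then every non-zero $u\in H^1(\cA)$ with $\int_{S(R')}u+\tilde m\int_{S(\rho)}u=0$ satisfies
\[
\int_\cA|\nabla u|^2>\sigma_*N(u),\qquad N(u):=\int_{S(R')}u^2+\tilde m\int_{S(\rho)}u^2 .
\]
\end{lem}

\begin{proof}
By \eqref{asy}, $m\Theta(\rho)/\Theta(R)\leq C\delta_0^{-1}(\sinh a/\tau)^{n-2}\to0$. So $R'>\rho$ exists, and $\Theta$, $h$, $g$, $\psi$ vary on $[R',R]$ by factors $1+o(1)$, uniformly in $R$.

Both quadratic forms split when $u$ is decomposed into its radial part and the remainder, so we treat these separately. Note that $\int_\rho^{R'}\Theta^{-1}\leq\rho/((n-2)\Theta(\rho))$. For radial $u$, the mean zero condition gives
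\[
N(u)\leq\tilde m|S(\rho)|\big(u(\rho)-u(R')\big)^2\leq\frac{\tilde m\rho}{n-2}\int_\cA|\nabla u|^2,
\]
and $\sigma_*\tilde m\rho<n-2$.

If $u$ has mean zero on each sphere, write $\|u(r,\cdot)\|_{L^2(\mathbb S^{n-1})}=g\chi$. The Poincar\'e inequality on $\mathbb S^{n-1}$ and the equation $(\Theta g')'=\ell\Theta g$ give
\[
\int_\cA|\nabla u|^2-\sigma_*N(u)\geq\int_\rho^{R'}g^2\Theta(\chi')^2\,dr+\alpha_1\chi(R')^2-\alpha_0\chi(\rho)^2,
\]
where
\begin{align*}
\alpha_0&=(g^2\Theta)(\rho)\,(\sigma(\rho)+\sigma_*\tilde m)\leq(g^2\Theta)(\rho)\,\frac{1+\sigma_*\tilde m\rho}\rho,\\
\alpha_1&=(g^2\Theta)(R')\,(\sigma(R')-\sigma_*)=(g^2\Theta)(R')\int_{R'}^R\frac{\psi\,\Theta'}{hg^2\Theta}\,dr=(1+o(1))\,\beta m\Theta(\rho).
\end{align*}
By the Cauchy--Schwarz inequality, this form is positive definite if
$\frac{\alpha_0}{\alpha_1}+\alpha_0\int_\rho^{R'}\frac{dr}{g^2\Theta}<1$.
Since $\beta=\sigma_*g(a)^2$, the first term is at most $1-\delta_0+o(1)$. The second is at most $(1+\delta_0^{-1})/(n-2)$.
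\end{proof}

\begin{rmk}\label{rmk-sharp}
For $n\geq4$, Lemma \ref{lem-w} shows that Theorem \ref{outward} holds with $\Lambda=(n-2)/(n^2\beta)$. This is asymptotically optimal for every $R$. Indeed, for $m=\tilde m=1$, $\rho=(1-\ep)\sigma_*a^2$ and large $n$, Lemma \ref{lem-shell} gives $\sigma_1(\cA)>\sigma_*$. The field equal to $\partial_r$ outside $B(R')$ and to $-g\partial_r/g(\rho)$ in $B(\rho)$ satisfies \eqref{X} with $\Lambda=1/g(\rho)\sim1/((1-\ep)n\beta)$.
\end{rmk}

\subsection{Increasing the area of the inner sphere}
We realize the weight by attaching many small cylinders through thin necks.

\begin{prop}\label{prop-neck}
There is an absolute constant $C_1$ with the following property. Fix $n\geq4$, $m>2$, $\gamma>0$ and a shell $\cA=\{\rho<r<R'\}$. There are smooth domains $\Omega_j\supset\cA$ with $\partial\Omega_j=S(R')\cup\Gamma_j$, and open sets $U_j\subset\Omega_j$ within distance $o(1)$ of $S(\rho)$, such that, as $j\to\infty$,
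\[
|\Gamma_j|=m|S(\rho)|,\qquad H\geq-h(\rho)-\gamma-o(1),
\]
and, for all $u\in H^1(\Omega_j)$,
\begin{equation}\label{trace}
\|u\|_{L^2(\Gamma_j)}\leq(1+o(1))\sqrt m\,\|u\|_{L^2(S(\rho))}+C_1\sqrt{m/\gamma}\,\|\nabla u\|_{L^2(U_j)} .
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ denotes absolute constants, while $o(1)$ may depend on all the fixed data.

\emph{Step 1. A Euclidean cell.}
Use coordinates $(x,z)\in\mathbb R^{n-1}\times\mathbb R$, and let $s=|x|$. Fix a smooth function $0\leq\xi\leq1$ with compact support in $[0,1)$, equal to $1$ on $[0,\frac12]$, and with $\int_0^1\xi t^{n-2}dt\geq\frac1{2n}$. For small $b>0$ put
\[
\Phi(s)=\gamma\int_s^\infty\xi(t/b)\,t^{n-2}dt,
\]
and define $s_0$ by $\Phi(s_0)=s_0^{n-2}$. As $b\to0$ we have $s_0/b\to0$ and $s_0^{n-2}\geq\gamma b^{n-1}/(3n)$. For $s\geq s_0$ define $\omega\in[0,\frac\pi2]$ and $Z$ by
\[
\sin\omega=\frac{\Phi(s)}{s^{n-2}}\leq\Big(\frac{s_0}s\Big)^{n-2},\qquad Z(s)=\int_s^\infty\tan\omega .
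\]
Then $Z$ vanishes near $s=b$ and beyond, and
\[
z_0:=Z(s_0)\leq s_0\int_1^\infty(t^{2(n-2)}-1)^{-1/2}dt\leq Cs_0/n .
\]
For $k$ in a bounded subset of $[1,\infty)$, consider
\[
W=\big(\{z<z_0\}\cup\{s<\tfrac b2,\ z<kb\}\big)\setminus\{s\geq s_0,\ Z(s)\leq z\leq2z_0-Z(s)\}.
\]
It contains $\{z<0\}$ and agrees with it for $s\geq b$. The graphs of $Z$ and $2z_0-Z$ have mean curvature
\[
H_0=s^{2-n}(s^{n-2}\sin\omega)'=-\gamma\xi(s/b)\geq-\gamma .
\]
They join smoothly at $s=s_0$, where they form the waist of a rotational hypersurface of constant mean curvature. The side and top of the cylinder have $H_0\geq0$, and its two edges are convex. After rounding these corners of the generating curve in very small neighborhoods, $W$ is smooth with $H_0\geq-\gamma-o(1)$.

Let $\mathbb D=\{s<b,\ z=0\}$, $\Gamma=\partial W\cap\{s<b\}$ and $U=W\cap\{s<b,\ z>-b\}$. Then
\begin{equation}\label{ratio}
|\Gamma|/|\mathbb D|=1+2^{2-n}\big(1+(n-1)k\big)+o(1).
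\end{equation}

\emph{Step 2. The trace inequality in a cell.}
The set $U$ contains the horizontal discs of radius $\varsigma(z)=s_0+\operatorname{dist}(z,[0,2z_0])$, for $|z|\leq b/4$. Let $A(z)$ be the mean of $u$ over the disc at height $z$, and $u^\pm=A(\pm b/4)$. Since $|\varsigma'|\leq1$, the quantity $(A')^2$ is at most twice the mean of $|\nabla u|^2$ over that disc. With $\varpi=|\mathbb D|/b^{n-1}$, we obtain
\begin{equation}\label{neck}
(u^+-u^-)^2\leq\int_{-b/4}^{b/4}\frac{2\,dz}{\varpi\varsigma^{n-1}}\int_U|\nabla u|^2\leq\frac C{n\varpi s_0^{n-2}}\int_U|\nabla u|^2\leq\frac C{\gamma|\mathbb D|}\int_U|\nabla u|^2 .
\end{equation}
Cut $U$ at the heights $Z(2s_0)$ and $2z_0-Z(2s_0)$. Rescale the lower and upper pieces by $1/b$ and the middle piece by $1/s_0$. The three pieces are then uniformly Lipschitz as $b\to0$. Apply the trace and Poincar\'e inequalities on each, controlling the middle piece through the face it shares with the lower one. If $\Gamma^+$ is the part of $\Gamma$ bounding the upper piece, this gives
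\[
\int_{\Gamma^+}(u-u^+)^2+\int_{\Gamma\setminus\Gamma^+}(u-u^-)^2+\int_{\mathbb D}(u-u^-)^2\leq o(1)\int_U|\nabla u|^2 .
\]
Together with \eqref{neck}, we get
\begin{equation}\label{cell}
\|u\|_{L^2(\Gamma)}\leq\big(|\Gamma|/|\mathbb D|\big)^{1/2}\big(\|u\|_{L^2(\mathbb D)}+C\gamma^{-1/2}\|\nabla u\|_{L^2(U)}\big).
\end{equation}

\emph{Step 3. Attaching the cells.}
Near each point of $S(\rho)$, a M\"obius transformation gives coordinates in which $B(\rho)$ is the upper half-space and the metric is $e^{2\varphi(s,z)}(dx^2+dz^2)$, with $\varphi(0)=0$. In these coordinates $H=e^{-\varphi}(H_0+(n-1)\partial_{\nu_0}\varphi)$. Applied to $\{z=0\}$, this shows $(n-1)|\nabla\varphi(0)|=h(\rho)$. So a cell placed in this chart has $H\geq-h(\rho)-\gamma-o(1)$, and \eqref{ratio}, \eqref{cell} persist up to factors $1+o(1)$.

By Vitali's theorem, choose finitely many disjoint caps in $S(\rho)$, of radii at most $j^{-2}$, which cover all but $o(1)$ of its area. Shrink each cap by the factor $1-1/j$ and use it as the disc $\mathbb D$ of a cell. For large $j$ each cell lies in the cone from $O$ over its original cap, so the cells are disjoint. Let $U_j$ be their union and $\Omega_j=\cA\cup U_j$.

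For $k=1$ the ratio \eqref{ratio} is at most $2+o(1)$. So we can choose a common bounded $k=k_j\geq1$ with $|\Gamma_j|=m|S(\rho)|$, and then every cell has ratio $m+o(1)$. Summing \eqref{cell} with Minkowski's inequality gives \eqref{trace}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
Fix $\delta\in(0,\frac12)$ with $\frac{1+2\delta}{1-\delta}<1+\ep$, and set
\[
\rho=(1-\delta)a,\qquad m=\frac1{\delta\sigma_*\rho},\qquad\tilde m=(1+\delta)m,\qquad\gamma=\frac{\delta n}\rho .
\]
Since $(1-\delta)^2(1+2\delta)\leq1-\delta^2$, Lemma \ref{lem-shell} applies with $\delta_0=\delta^2$. Take $n$ large depending only on $\delta$. Then $m>2$, and Proposition \ref{prop-neck} gives domains $\Omega_j$ with $|\partial\Omega_j|=|S(R)|$. By \eqref{asy}, for large $j$ they satisfy
\[
H\geq-(1+2\delta)n/\rho\geq-(1+\ep)\Lambda_0 .
\]
Moreover $\sigma_*m/\gamma=1/(\delta^2n)$. Squaring \eqref{trace} and using Young's inequality, we get for large $n$ and $j$
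\begin{equation}\label{final}
\sigma_*\int_{\partial\Omega_j}u^2\leq\sigma_*N(u)+\frac12\int_{U_j}|\nabla u|^2 .
\end{equation}

Suppose that $\sigma_1(\Omega_j)\leq\sigma_*$ for infinitely many $j$. Add a constant to a first eigenfunction so that it satisfies the mean zero condition of Lemma \ref{lem-shell}. Normalize the result $u_j$ by $\int_{\partial\Omega_j}u_j^2=1$. Then $\int_{\Omega_j}|\nabla u_j|^2\leq\sigma_*$, and \eqref{final} yields
\[
N(u_j)\geq\frac12,\qquad\int_{\Omega_j\setminus U_j}|\nabla u_j|^2\leq\sigma_*N(u_j).
\]
A subsequence converges weakly in $H^1(\cA)$, and strongly in $L^2(\partial\cA)$, to some $u\neq0$ with the same mean zero condition. Each compact subset of $\cA$ is eventually disjoint from $U_j$, so $\int_\cA|\nabla u|^2\leq\sigma_*N(u)$. This contradicts Lemma \ref{lem-shell}. Hence $\sigma_1(\Omega_j)>\sigma_*$ for all large $j$. \qed

\end{document}
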